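# A short proof of the Harper–Hess convergence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the strong convergence theorem for the homotopy completion tower of an algebra, or left module, over an operad in symmetric spectra. The proof works directly with the given operad, which need not be cofibrant in any sense, and uses no bar construction or rectification theorem. The same method gives the Hurewicz, Whitehead and finiteness theorems for topological Quillen homology. No hypothesis on the ground ring is needed.

## 1. The theorem

Let $R$ be a commutative symmetric ring spectrum and $\mathcal O$ an operad in $R$-modules with $\mathcal O[0]=*$. The word *algebra* means either "$\mathcal O$-algebra" throughout or "left $\mathcal O$-module" throughout. Algebras carry the positive flat stable model structure.

Homotopy groups are the true (derived) ones. An object is *$c$-connective* if $\pi_j=0$ for $j<c$. *Connective* means $0$-connective, and *$0$-connected* means $1$-connective. For symmetric sequences, including operads and modules, all statements about homotopy groups are read componentwise.

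Write $\tau_k\mathcal O$, $i_k\mathcal O$ and $\mathcal O^{>k}$ for the parts of $\mathcal O$ in arities $\le k$, $=k$ and $>k$. For a cofibrant algebra $X$ put
$$P_kX=\tau_k\mathcal O\circ_{\mathcal O}X,\qquad \mathsf{TQ}(X)=P_1X,\qquad X^{h\wedge}=\operatorname{holim}_kP_kX .$$
For general $X$, take a cofibrant replacement first.

**Theorem A** (Harper–Hess [HH, Theorem 1.12]).

(a) *If $\mathcal O$ is connective and $X$ is $0$-connected, the coaugmentation $X\to X^{h\wedge}$ is a weak equivalence.*

(b) *If $\mathcal O$ is connective and $\mathsf{TQ}(X)$ is $0$-connected, the spectral sequence of the tower,*
$$E^1_{-s,t}=\pi_{t-s}\bigl(i_{s+1}\mathcal O\circ^{h}_{\tau_1\mathcal O}\mathsf{TQ}(X)\bigr)\Longrightarrow\pi_{t-s}X^{h\wedge},$$
*converges strongly.*

(c) *A map that induces a weak equivalence on $\mathsf{TQ}$ induces a weak equivalence on homotopy completions.*

Here $\circ^h$ is the left derived functor. Strong convergence means that each entry stabilizes at a finite page, and that in each total degree the $E^\infty$-terms are the quotients of a finite filtration of the abutment.

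### Earlier proofs

Harper and Hess assume in (a) and (b) that $R$ is also connective. They replace $\mathcal O$ by an operad satisfying a cofibrancy condition and compare the two towers. They then prove that cofibrant algebras have cofibrant underlying modules, replace the tower by bar constructions, and prove that these are Reedy cofibrant. This foundational work occupies Sections 5–7 of [HH].

Kuhn and Pereira [KP, §2] give a streamlined bar construction argument, again under a cofibrancy condition on the operad. It rests on Pereira's cofibrancy theorem for relative composition products [Pe, Theorem 1.1], whose proof introduces new equivariant model structures.

The shortest argument I know is the $\infty$-categorical one in Heuts [He], written for operads with $\mathcal O[1]$ the unit. The fibre of $X\to P_kX$ preserves sifted colimits, and a connected algebra is a sifted colimit of free connected algebras. This proves the $\infty$-categorical analogue of (a) in a few lines. To deduce the statement above, one must also identify strict algebras and their strict towers with their $\infty$-categorical counterparts. That takes rectification theorems of the kind proved in [PS].

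### What is new

The contribution is a proof that needs none of this machinery. It rests on two observations.

* A cofibrant algebra is a retract of one that is **free in each simplicial degree**. The required fibre sequences can then be read off from wedge decompositions of pointed sets.
* That algebra can be built by repeatedly factoring maps of **underlying spectra**. The quotient attached at each step is cofibrant even when the algebra and the operad are not cofibrant as spectra. One induction, over all right modules at once, then gives every connectivity estimate.

Lemmas 1 and 2 below are known, and we include short proofs. They are the facts already used to construct the model structure in which Theorem A is stated. Beyond them, the proof consists of Lemma 3, Proposition 4 and the final deduction. The only inputs specific to symmetric spectra are the standard facts (S1)–(S3).

Section 5 recovers the other principal theorems of [HH] for spectra. All hypotheses on $R$ disappear, and one estimate improves by a degree.

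**Credit for the ingredients.** Lemma 1 is the basic property of Smith's positive model structures; see [MMSS, Sh, PS, Pe]. The filtration in Lemma 2 comes from [EM, Ha]; for right modules see [Fr] and [Pe, Proposition 5.20]. Degreewise freeness is Quillen's idea for simplicial algebras [Qu, II.4], and Lemma 3 is a variant of his small object argument. Cell approximations with controlled connectivity are a classical tool; see [GKR] for operadic algebras. The final deduction, including the retract argument for (c), follows the outline of [HH].

## 2. Conventions

### Spectra

For $\mathcal O$-algebras, let $\mathcal C$ be the category of symmetric spectra of simplicial sets. For left modules, let $\mathcal C$ be the category of symmetric sequences of such spectra, with product
$$(A\wedge B)[r]=\bigvee_{J\sqcup K=\{1,\dots,r\}}A[J]\wedge B[K].$$
In this case a spectrum is regarded as a sequence concentrated at $r=0$.

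In both cases, an algebra is an $R$-module in $\mathcal C$ with an action of the monad $X\mapsto\bigvee_n(\mathcal O[n]\wedge_RX^{\wedge_Rn})/\Sigma_n$. We always forget all the way down to $\mathcal C$, and an undecorated $\wedge$ is over the sphere spectrum $S$.

The generating positive flat cofibrations are
$$S\otimes G_m(\Sigma_m/H\times\partial\Delta[d])_+\longrightarrow S\otimes G_m(\Sigma_m/H\times\Delta[d])_+\qquad(m\ge1,\ d\ge0,\ H\le\Sigma_m).$$
Here $G_m$ places a $\Sigma_m$-space in level $m$, and $\otimes$ is the tensor product of symmetric sequences of pointed simplicial sets. For left modules, these maps are placed $\Sigma_r$-freely in a component $r$. "Cell complex" always refers to these maps in $\mathcal C$.

We use three standard facts. They pass from spectra to sequences componentwise.

**(S1)** These maps generate the cofibrations of a cofibrantly generated model structure whose weak equivalences are the stable equivalences [Sh]. In particular, every map factors as a relative cell complex followed by an acyclic fibration.

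**(S2)** The injections are the cofibrations of another model structure with the same weak equivalences [HSS, §5.3]. The quotient by an injection is therefore its homotopy cofibre, and $\pi_*$ commutes with increasing unions.

**(S3)** If $V$ is a cell complex, then $-\wedge V$ preserves weak equivalences [HSS, 5.3.10]. So $N\wedge V$ is the derived smash product for every $N$. It is $(e+c)$-connective if $N$ is $e$-connective and $V$ is $c$-connective.

Weak equivalences and fibrations of algebras are detected in $\mathcal C$. Hence homotopy fibres and homotopy limits of algebras are computed in $\mathcal C$.

### Right modules

Let $T$ be the free algebra functor on $\mathcal C$. For a right $\mathcal O$-module $M$, write $M(X)=M\circ_{\mathcal O}X$, regarded as an object of $\mathcal C$. We allow $M[0]\neq *$. Then $\mathcal O(X)=X$ and
$$M(TW)=\bigvee_{n\ge0}M[n]\wedge_{\Sigma_n}W^{\wedge n}.\tag{1}$$
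Smash powers preserve filtered colimits and reflexive coequalizers. So these colimits of algebras are computed in $\mathcal C$ and are preserved by $M(-)$.

Define the *shift* $M^{(t)}$ by $M^{(t)}[n]=M[n+t]$. It is a right module through the first $n$ inputs, and $\Sigma_t$ acts through the last $t$. Inserting $Z$ in the first inputs and $W$ in the last gives a natural isomorphism
$$\bigvee_{t\ge0}M^{(t)}(Z)\wedge_{\Sigma_t}W^{\wedge t}\xrightarrow{\ \cong\ }M(Z\amalg TW).\tag{2}$$
Indeed, for $Z=TU$ this is the binomial expansion of (1) for $U\vee W$. Both sides preserve reflexive coequalizers in $Z$, and every $Z$ is the reflexive coequalizer of $TTZ\rightrightarrows TZ$.

### Working in one simplicial degree

Taking $q$-simplices in every level turns a symmetric spectrum into a module over $S_q$, a commutative monoid in symmetric sequences of pointed *sets*. The subscript $q$ always denotes simplicial degree.

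The functor $(-)_q$ preserves colimits and smash products. It therefore commutes with $T$, with colimits of algebras and with $M(-)$, which are built from these. Formulas (1) and (2) hold in degree $q$ by the same proofs.

The inclusion of sets $\partial\Delta[d]_q\subset\Delta[d]_q$ has a complement. So for a relative cell complex $A\to B$ with quotient $V$,
$$B_q\cong A_q\vee V_q,\qquad V_q\cong S_q\otimes E,\quad\text{with $E$ trivial in level }0.\tag{3}$$
These isomorphisms need not respect face maps. Note that $V$ is a cell complex whatever $A$ is.

## 3. Three lemmas

**Lemma 1.** *Let $V$ be a cell complex and let $N\in\mathcal C$ have a $\Sigma_t$-action. Then $N\wedge_{\Sigma_t}V^{\wedge t}$ is weakly equivalent to an object with an exhaustive increasing filtration whose $j$-th quotient, for $j\ge0$, is a finite wedge of copies of $\Sigma^j(N\wedge V^{\wedge t})$. In particular, it is $(e+tc)$-connective if $N$ is $e$-connective and $V$ is $c$-connective.*

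*Proof.* Put $Y=N\wedge V^{\wedge t}$. By (3), $Y_q\cong N_q\otimes E^{\otimes t}$. In level $m$ this is a wedge indexed by the ordered decompositions
$$\{1,\dots,m\}=J_0\sqcup J_1\sqcup\dots\sqcup J_t$$
with $J_1,\dots,J_t$ nonempty. The group $\Sigma_t$ permutes these decompositions freely, so it acts freely on $Y$ away from the basepoint.

Hence $(E\Sigma_t)_+\wedge_{\Sigma_t}Y\to Y/\Sigma_t$ is a level equivalence. Filter its source by the skeleta of $E\Sigma_t$. The last assertion follows from (S2) and (S3). ∎

**Lemma 2.** *Let $Z$ be any algebra, $A\to Z$ a map in $\mathcal C$, and $A\to B$ a relative cell complex with quotient $V$. Put $Z'=Z\amalg_{TA}TB$. For every right module $M$, there is an exhaustive filtration $M(Z)=F_0\subset F_1\subset\cdots$ of $M(Z')$ with*
$$F_t/F_{t-1}\cong M^{(t)}(Z)\wedge_{\Sigma_t}V^{\wedge t}.$$

*Proof.* Write $D_t(W)$ for the $t$-th summand in (2). Consider
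$$p\colon\bigvee_tD_t(B)=M(Z\amalg TB)\longrightarrow M(Z'),$$
and let $F_t$ be the image of $\bigvee_{s\le t}D_s(B)$, with $F_{-1}=*$. We have two surjections in $\mathcal C$:
$$F_t/F_{t-1}\longleftarrow D_t(B)\longrightarrow D_t(V).$$
It suffices to show that they identify the same simplices and that the $F_t$ exhaust $M(Z')$. Both statements can be checked in one simplicial degree.

There $B=A\vee V$ by (3). So $Z'=Z\amalg TV$, and $M(Z')=\bigvee_sD_s(V)$. Expand $D_t(B)$ according to the number $s$ of factors from $V$. The map $p$ sends the factors from $A$ into $Z$, so it sends the $s$-th summand into $D_s(V)$. On the summand $s=t$ it is the identity.

Thus $F_t=\bigvee_{s\le t}D_s(V)$, and both surjections are the projection onto the summand $s=t$. ∎

**Remark.** These two lemmas also construct the model structure on algebras, so even its existence need not be quoted. If $A\to B$ is a weak equivalence, then $V\simeq *$. The lemmas, with $M=\mathcal O$, then show that $Z\to Z'$ is an injective weak equivalence. Such maps are closed under retracts and transfinite composition by (S2), so Kan's transfer theorem [Hi, 11.3.2] applies.

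Now let $Z_0\to X$ be a cofibration of algebras. We define its *resolution* inductively. Given an algebra map $Z_i\to X$, factor it **in $\mathcal C$** as a relative cell complex followed by an acyclic fibration,
$$Z_i\longrightarrow B_i\xrightarrow{\ \sim\ }X.$$
Put
$$Z_{i+1}=Z_i\amalg_{TZ_i}TB_i,\qquad V_i=B_i/Z_i,\qquad Z_\infty=\operatorname{colim}_iZ_i .$$
The algebra $Z_{i+1}$ maps to $X$, and $Z_i\to Z_{i+1}$ is a cofibration of algebras. The object $V_i$ is a cell complex and is a homotopy cofibre of $Z_i\to X$ in $\mathcal C$.

**Lemma 3.** *The algebra $X$ is a retract of $Z_\infty$ under $Z_0$. If $Z_0=*$, then $Z_\infty$ is free in each simplicial degree.*

*Proof.* The maps $Z_i\to B_i\to Z_{i+1}$ over $X$ show that $Z_\infty=\operatorname{colim}B_i$ in $\mathcal C$. The domains of the generating cofibrations are finitely presentable. So a lifting problem for one of them against $Z_\infty\to X$ factors through some $B_i\to X$, where it has a solution.

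Thus $Z_\infty\to X$ is an acyclic fibration. Since $Z_0\to X$ is a cofibration, it has an algebra section under $Z_0$.

Finally, (3) gives $(Z_{i+1})_q\cong(Z_i)_q\amalg(TV_i)_q$ under $(Z_i)_q$. If $Z_0=*$, then $(Z_\infty)_q$ is free on $\bigvee_i(V_i)_q$. ∎

## 4. Proof of Theorem A

**Proposition 4.** *Let $X$ be a cofibrant algebra.*

(i) *Let $M'\to M\to M''$ be maps of right modules which, as maps of symmetric sequences, are the inclusion and projection of a splitting $M=M'\vee M''$. Then $M'(X)\to M(X)$ is injective with quotient $M''(X)$.*

(ii) *Suppose that $\mathcal O$ is connective and $X$ is $c$-connective, with $c\ge0$. Let $e\in\mathbb Z$. If $M$ is a right module and $M[n]$ is $(e-nc)$-connective for every $n\ge 0$, then $M(X)$ is $e$-connective.*

*Proof.* Resolve $*\to X$. Both conclusions pass to retracts, so by Lemma 3 it suffices to prove them for $Z_\infty$.

(i) The assertion can be checked in one simplicial degree. There $Z_\infty$ is free, and the assertion is immediate from (1).

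(ii) Say that $M$ *has bound $e$* if it satisfies the hypothesis. Then $\mathcal O$ has bound $c$. If $M$ has bound $e$, then $M^{(t)}$ has bound $e-tc$. We prove by induction on $i$:

> For every $e$ and every $M$ with bound $e$, the object $M(Z_i)$ is $e$-connective.

For $i=0$ this holds because $M(*)=M[0]$. Assume it for $i$.

Taking $M=\mathcal O$ shows that $Z_i$ is $c$-connective. So $V_i$, the homotopy cofibre of $Z_i\to X$, is $c$-connective.

Now let $M$ have bound $e$. Lemma 2 filters $M(Z_{i+1})$ with quotients
$$M^{(t)}(Z_i)\wedge_{\Sigma_t}V_i^{\wedge t},\qquad t\ge0.\tag{4}$$
The first factor is $(e-tc)$-connective by induction, so (4) is $e$-connective by Lemma 1. This completes the induction. Finally, $M(Z_\infty)$ is the increasing union of the $M(Z_i)$. ∎

*Proof of Theorem A.* We may assume that all algebras are cofibrant. Put $P_0X=*$ and $L_kX=i_k\mathcal O\circ_{\mathcal O}X$. By Proposition 4(i) and (S2), there are natural homotopy cofibre sequences in $\mathcal C$, hence homotopy fibre sequences,
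$$\mathcal O^{>k}(X)\to X\to P_kX,\qquad\quad L_kX\to P_kX\to P_{k-1}X.\tag{5}$$

The right action of $\mathcal O$ on $i_k\mathcal O$ factors through $\tau_1\mathcal O$. Therefore
$$L_kX\cong i_k\mathcal O\circ_{\tau_1\mathcal O}P_1X.\tag{6}$$
Extension along any map of operads is left Quillen, since restriction preserves fibrations and weak equivalences. So $P_1X$ is cofibrant over $\tau_1\mathcal O$. Likewise, extension $\mathcal O\circ_{\tau_1\mathcal O}-$ along the inclusion $\tau_1\mathcal O\subset\mathcal O$ preserves weak equivalences between cofibrant objects. So does its wedge summand $i_k\mathcal O\circ_{\tau_1\mathcal O}-$. Thus (6) is the derived functor that appears in (b).

**(a)** By Proposition 4(ii) with $c=1$ and $e=k+1$, the object $\mathcal O^{>k}(X)$ is $(k+1)$-connective. By (5),
$$\pi_jX\xrightarrow{\ \cong\ }\pi_jP_kX\qquad\text{for }j\le k.\tag{7}$$
The conclusion follows from the Milnor sequence
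$$0\to{\lim}^1_k\,\pi_{j+1}P_kX\to\pi_jX^{h\wedge}\to\lim\nolimits_k\pi_jP_kX\to0 .$$

**(b)** By (5) and (6), the spectral sequence has the stated $E^1$-term. Apply Proposition 4(ii) to the operad $\tau_1\mathcal O$, its algebra $P_1X$ and the right module $i_k\mathcal O$, with $c=1$ and $e=k$. It shows that $L_kX$ is $k$-connective.

Hence $E^1_{-s,s+j}=\pi_jL_{s+1}X$ vanishes unless $0\le s<j$. Each total degree therefore has only finitely many nonzero entries, and only finitely many nonzero differentials enter or leave any entry.

Also, each tower $\{\pi_jP_kX\}_k$ is eventually constant. Its eventual value is $\pi_jX^{h\wedge}$, by the Milnor sequence. The kernels of the maps $\pi_jX^{h\wedge}\to\pi_jP_sX$ thus form a finite filtration, whose quotients are the groups $E^\infty_{-s,s+j}$.

**(c)** If $P_1f$ is a weak equivalence, so is every $L_kf$, by (6) and the paragraph following it. By (5) and induction, so is every $P_kf$. Hence so is their homotopy limit. ∎

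## 5. The Hurewicz, Whitehead and finiteness theorems

This section is not needed for Theorem A. It shows that the same resolution gives Theorems 1.5, 1.8 and 1.9 and Corollary 1.11 of [HH]. Throughout, $\mathcal O$ is connective and $R$ is arbitrary. Recall that a map is *$n$-connected* when its homotopy cofibre in $\mathcal C$ is $(n+1)$-connective.

**Proposition 5.** *Let $f\colon X\to Y$ be a cofibration between connective cofibrant algebras, with $d$-connective homotopy cofibre, where $d\ge0$. For every connective right module $M$, the homotopy cofibre of $M(f)$ is $d$-connective.*

*Proof.* Resolve $f$, so that $Z_0=X$. We show by induction that $M(Z_i)/M(X)$ is $d$-connective for every connective $M$. This is trivial for $i=0$.

Assume it for $i$. Then $Z_i/X$ is $d$-connective, so $Z_i$ is connective and $V_i$ is $d$-connective. Since $Z_i$ is cofibrant, $M^{(t)}(Z_i)$ is connective by Proposition 4(ii) with $c=e=0$. By Lemma 1, the quotients (4) with $t\ge1$ are $d$-connective. This completes the induction.

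By Lemma 3, $M(f)$ is a retract of $M(X)\to M(Z_\infty)$, and the result follows. ∎

**Theorem B.** *Let $f\colon X\to Y$ be a map of algebras and let $n\ge0$.*

1. *If $X$ and $Y$ are connective and $f$ is $(n-1)$-connected, then $\mathsf{TQ}(f)$ is $(n-1)$-connected.*
2. *If $\mathsf{TQ}(X)$ is $n$-connective, so is $X^{h\wedge}$.*
3. *If $\mathsf{TQ}(f)$ is an $n$-connected map between connective objects, then $f^{h\wedge}$ is $n$-connected.*
4. *If $X$ and $Y$ are $0$-connected, then $f$ is $n$-connected if and only if $\mathsf{TQ}(f)$ is. Hence $f$ is a weak equivalence if and only if $\mathsf{TQ}(f)$ is.*
5. *If $X$ is $0$-connected, then $X$ is $n$-connected if and only if $\mathsf{TQ}(X)$ is. In that case $\pi_jX\to\pi_j\mathsf{TQ}(X)$ is bijective for $j\le2n+1$ and surjective for $j=2n+2$.*

In part 3, the conclusion in [HH, Theorem 1.9(c)] is "$(n-1)$-connected".

*Proof.* We may take $f$ to be a cofibration between cofibrant algebras. Part 1 is Proposition 5 with $M=\tau_1\mathcal O$.

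For parts 2 and 3, consider a tower $*=A_0\leftarrow A_1\leftarrow\cdots$ whose successive homotopy fibres are $n$-connective. Each $A_k$ is then $n$-connective, and the maps on $\pi_n$ are surjective, so $\lim^1\pi_nA_k=0$. By the Milnor sequence, $\operatorname{holim}A_k$ is $n$-connective.

For part 2, apply this to $A_k=P_kX$. Its layers (6) are $kn$-connective, by Proposition 4(ii) for the operad $\tau_1\mathcal O$.

For part 3, apply it to $A_k=\operatorname{hofib}(P_kf)$. Its layers $\operatorname{hofib}(L_kf)$ are $n$-connective, by Proposition 5 for the operad $\tau_1\mathcal O$ and the cofibration $P_1f$.

Part 4 follows from parts 1 and 3 and Theorem A(a).

The first assertion of part 5 is part 4 for $*\to X$. For the second, Proposition 4(ii) with $c=n+1$ shows that the fibre $\mathcal O^{>1}(X)$ of $X\to P_1X$ is $(2n+2)$-connective. ∎

Let $\mathcal S$ be either the class of finite abelian groups or the class of finitely generated abelian groups. An object has *type $\mathcal S$* if each of its homotopy groups lies in $\mathcal S$. It has *finite type* if each is finitely generated.

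**Theorem C.** *Suppose that $\mathcal O$ has finite type and $X$ is $0$-connected. Then $X$ has type $\mathcal S$ if and only if $\mathsf{TQ}(X)$ does.*

*Proof.* We may take $X$ cofibrant. We first prove the following.

> **Claim.** If $X$ has type $\mathcal S$, and $M$ is a connective right module of finite type with $M[0]=*$, then $M(X)$ has type $\mathcal S$.

A connective spectrum of finite type has a CW model with finitely many cells in each dimension. So its derived smash product with a connective spectrum of type $\mathcal S$ has type $\mathcal S$. By Lemma 1, the same holds for $N\wedge_{\Sigma_t}V^{\wedge t}$ with $t\ge1$, when $N$ is connective of finite type and $V$ is a connective cell complex of type $\mathcal S$.

Resolve $*\to X$. We prove two statements together by induction on $i$:

* $V_i$ is $(i+1)$-connective;
* for every connective right module $M$ of finite type, $M(Z_i)/M[0]$ is connective of type $\mathcal S$.

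Both hold for $i=0$, since $V_0\simeq X$ and $Z_0=*$. Assume them for $i$.

Taking $M=\mathcal O$ shows that $Z_i$, and hence $V_i$, has type $\mathcal S$. Taking shifts shows that each $M^{(t)}(Z_i)$ is connective of finite type. So for $t\ge1$ the quotient (4) has type $\mathcal S$ and is $t(i+1)$-connective. Only finitely many $t$ contribute to any homotopy group, and therefore
$$M(Z_{i+1})/M(Z_i)\ \text{ is $(i+1)$-connective of type }\mathcal S.\tag{8}$$
This proves the second statement for $i+1$.

The maps $Z_i\to Z_{i+1}\to X$ give a homotopy cofibre sequence
$$Z_{i+1}/Z_i\to V_i\to V_{i+1}.$$
Its first map is surjective on $\pi_*$, because the weak equivalence $B_i\to X$ factors through $Z_{i+1}$ under $Z_i$. Hence $\pi_jV_{i+1}$ embeds in $\pi_{j-1}(Z_{i+1}/Z_i)$. By (8) with $M=\mathcal O$, the object $V_{i+1}$ is $(i+2)$-connective. This completes the induction.

By (8), each sequence $\{\pi_jM(Z_i)\}_i$ is eventually constant. So when $M[0]=*$, both $M(Z_\infty)$ and its retract $M(X)$ have type $\mathcal S$. This proves the claim.

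The claim with $M=\tau_1\mathcal O$ gives one implication of the theorem. Conversely, suppose that $P_1X$ has type $\mathcal S$. It is $0$-connected by Theorem B. Apply the claim to the operad $\tau_1\mathcal O$, its algebra $P_1X$ and the module $i_k\mathcal O$. By (6), each $L_kX$ has type $\mathcal S$. Hence so does each $P_kX$, by (5), and so does $X$, by (7). ∎
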